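# Kesten's theorem for arbitrary random matrices, and the existence of the extremogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail of the stationary solution of $X_t=A_tX_{t-1}+B_t$ in $\mathbb R^d$ without assuming irreducibility, proximality, invertibility, positivity or a density. Unless two critical diagonal blocks of $A$ have identical spectral radii on the semigroup generated by its support, the solution is multivariate regularly varying and $\mathbb P(|X|>t)\sim Ct^{-\alpha}(\log t)^m$ with $m$ an integer. This gives the existence of the extremogram for multivariate constant-conditional-correlation GARCH models of every dimension and order. In the remaining case the tail is regularly varying outside a set of thresholds of logarithmic density zero. No exceptional set is needed for nonnegative matrices, which proves a conjecture of Matsui and Świątkowski under an extra $\varepsilon$ of moments. For signed matrices regular variation can fail.

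## 1. Introduction

The extremogram of Davis and Mikosch [8] is the limit
$$\rho_{CD}(h)=\lim_{t\to\infty}\mathbb P(X_h\in tD\mid X_0\in tC).$$
Their theory starts from the assumption that the series is regularly varying. For GARCH-type models this assumption is verified through Kesten's theorem on the recursion
$$X_t=A_tX_{t-1}+B_t,$$
where $(A_t,B_t)$ are i.i.d. copies of a pair $(A,B)$ consisting of a real $d\times d$ matrix and a vector. We ask for which matrices the conclusion of that theorem holds.

### Previous results

Pure power tails are known in the following cases:

- $d=1$ (Kesten [12], Goldie [9]);
- nonnegative matrices having a strictly positive product [12];
- invertible matrices under irreducibility and density conditions ([12], Alsmeyer–Mentemeier [1]);
- similarities (Buraczewski et al. [3]);
- invertible, strongly irreducible, proximal matrices (Guivarc'h–Le Page [10]).

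Reducible matrices have been treated in special cases. For diagonal matrices see [4, 15]. For $2\times2$ triangular matrices, Damek–Zienkiewicz [7] and Damek–Matsui [5] found extra factors $\log t$, $(\log t)^{\alpha}$ and $(\log t)^{\alpha/2}$. Matsui and Świątkowski [14] treated nonnegative triangular matrices whose diagonal entries have pairwise distinct tail indices. They conjectured that each coordinate is still regularly varying when indices coincide. For that problem in dimension $d>2$, only rough bounds are recorded in [5]. Applications to GARCH cover the univariate model [2] and particular bivariate or triangular models [6, 13, 14].

### Hypotheses

Put
$$\Pi_n=A_1\cdots A_n,\qquad X=\sum_{n\ge1}\Pi_{n-1}B_n,\qquad k(s)=\lim_n(\mathbb E\|\Pi_n\|^s)^{1/n}.$$

**(H1)** For some $\alpha,\varepsilon>0$ we have $k(\alpha)=1$, $k(s)<1$ for $0<s<\alpha$, and $\mathbb E\|A\|^{\alpha+\varepsilon}+\mathbb E|B|^{\alpha+\varepsilon}<\infty$.

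Then $X$ has the stationary law, and $\mathbb E|X|^s<\infty$ for $s<\alpha$.

**(H2)** $X$ is not concentrated on a proper affine subspace.

This is a normalization, since the recursion can first be restricted to the affine hull of the support of $X$.

Let $\Gamma$ be the set of finite products of elements of $\operatorname{supp}A$, including the identity. A maximal flag of $\Gamma$-invariant subspaces makes $A$ block triangular with irreducible diagonal *blocks* $A^{(i)}$. Write $k_i$ for the function $k$ of block $i$, and $\rho_i(\gamma)$ for the spectral radius of block $i$ of $\gamma\in\Gamma$. Block $i$ is *critical* if $k_i(\alpha)=1$. Let $r\ge1$ be the number of critical blocks. Two critical blocks $i\ne j$ are *twins* if $\rho_i(\gamma)=\rho_j(\gamma)$ for all $\gamma\in\Gamma$.

**(H3)** For each critical block $i$ and each real $\tau\neq0$, there is $\gamma\in\Gamma$ with $\rho=\rho_i(\gamma)>0$ such that $\rho^{\mathrm i\tau}$ is not in the multiplicative group generated by $\{\lambda/\rho:\lambda\text{ is an eigenvalue of }\gamma,\ |\lambda|=\rho\}$.

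This is a non-arithmeticity condition. For triangular matrices it says that each critical $\log|A_{ii}|$, given $A_{ii}\neq0$, is non-arithmetic. It holds in the setting of [10], where the moduli of the dominant eigenvalues of proximal elements generate a dense subgroup of $(0,\infty)$. It is automatic when $\operatorname{supp}A$ is connected and semialgebraic (Lemma 7.1).

Finally, put
$$a_n=\mathbb E\|\Pi_n\|^\alpha,\qquad G(s)=\sum_{0\le n\le s}a_n,$$
and call $A$ *tame* if $G(s)=O(s)$.

### Results

Convergence of tail measures is tested on bounded continuous functions that vanish near $0$. A measure $\nu$ is *homogeneous* if $\nu(t\,\cdot)=t^{-\alpha}\nu$ for all $t>0$. A function $h$ is *homogeneous* if $h(tx)=t^\alpha h(x)$ for all $t>0$.

**Theorem 1.** Assume (H1)–(H3), and that $A$ has no twins or is tame. Then there are an integer $0\le m\le r-1$ and a nonzero homogeneous measure $\nu$ such that
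$$\frac{t^\alpha}{(\log t)^m}\,\mathbb P(X\in t\,\cdot)\longrightarrow\nu\qquad(t\to\infty).$$
Here $m+1$ is the number of steps needed to exhaust $\mathbb R^d$ by repeatedly factoring out the largest invariant subspace on which $A$ is tame.

In particular, Kesten's conclusion ($m=0$) holds under (H1)–(H3) for every irreducible or completely reducible $A$, even if it is singular or non-proximal.

**Theorem 2.** Assume (H1) and (H2). Twins are allowed.

(a) For $t\ge e$,
$$c\le t^\alpha\,\mathbb P(|X|>t)\le C\,\frac{G(\log t)}{\log t}\le C'(\log t)^{(r-1)\max(1,\alpha)}.$$

(b) Assume also (H3). There is a set $\mathcal E\subset(1,\infty)$ with $\int_{\mathcal E\cap[1,T]}dt/t=o(\log T)$ and the following property. Every sequence $t\to\infty$ outside $\mathcal E$ has a subsequence along which $\mathbb P(X\in t\,\cdot)/\mathbb P(|X|>t)$ converges to a homogeneous measure. In particular, for every $y>0$,
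$$\frac{\mathbb P(|X|>yt)}{\mathbb P(|X|>t)}\to y^{-\alpha}\qquad(t\to\infty,\ t\notin\mathcal E).$$

(c) If moreover $A$ has nonnegative entries, one can take $\mathcal E=\emptyset$. Then $\mathbb P(|X|>t)=t^{-\alpha}L(t)$, where $L$ is slowly varying and $L(t)\asymp G(\log t)/\log t$.

**Theorem 3.** There are recursions in $\mathbb R^4$ satisfying (H1)–(H3), with triangular $A$, lognormal diagonal entries and Gaussian $B$, of each of the following kinds.

(a) The function $\mathbb P(|X|>t)$ is not regularly varying.

(b) The index $\alpha\in(0,2)$ is prescribed, and $\mathbb P(|X_1|>t\mid |X_0|>t)$ has no limit, even after removing a set of thresholds of logarithmic density zero.

The extended CCC-GARCH model in dimension $q$ is
$$Y_{t,l}=Z_{t,l}\sqrt{h_{t,l}}\quad(1\le l\le q),\qquad h_t=w+\sum_{j=1}^p\big(\mathsf a_jY_{t-j}^2+\mathsf b_jh_{t-j}\big).$$
Squares are taken coordinatewise, $w$ has positive entries, and $\mathsf a_j,\mathsf b_j$ are arbitrary nonnegative matrices. The $Z_t$ are i.i.d. with support $\mathbb R^q$. We assume the usual stationarity condition, a negative top Lyapunov exponent.

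**Corollary 4.** (a) Under the hypotheses of Theorem 1, the series $(X_t)$ is regularly varying. For sets $C,D$ bounded away from $0$, satisfying the usual continuity conditions and $\nu(C)>0$,
$$\rho_{CD}(h)=\frac1{\nu(C)}\int_C\mathbb P(\Pi_hx\in D)\,\nu(dx).$$
This decays geometrically in $h$.

(b) In the GARCH model, suppose that $\alpha=\sup\{s:\mathbb E|h_0|^s<\infty\}$ is finite and that $\mathbb E|Z_0|^{2\alpha+2\varepsilon}<\infty$ for some $\varepsilon>0$. Then $(Y_t)$ is regularly varying with index $2\alpha$, so its extremogram exists. Moreover $\mathbb P(|Y_0|>t)\sim Ct^{-2\alpha}(\log t)^m$ with $C>0$ and an integer $m\ge0$.

We assume $\alpha+\varepsilon$ moments throughout, which is slightly more than [9, 12, 14] require.

The telescoping and symmetrization in Section 2 follow Goldie [9]. The use of homogeneous eigenfunctions, a change of measure and a Choquet–Deny argument goes back to [10, 12]. The main new steps are a tail bound derived from a polynomial identity for matrices (Section 3), a Liouville theorem that needs no contraction or spectral gap (Section 4), and an induction along tame subspaces (Section 5).

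## 2. Preliminaries

Call a random linear map *admissible* if it has a moment of order $\alpha+\varepsilon$, $k(\alpha)\le1$, and $k(s)<1$ on $(0,\alpha)$. Call it *critical* if $k(\alpha)=1$, and *subcritical* otherwise. Admissibility, tameness and (H3) pass to invariant subspaces, quotients, transposes and direct sums of copies. For (H3) this uses the Jordan–Hölder theorem.

Fix $\delta=\frac12\min(1,\alpha)$. Fix $0<\eta<\min(\delta,\varepsilon)$ so small that $k_i(\alpha+\eta)<1$ for every subcritical block. Put $\beta=\alpha-2\eta>0$ and
$$\psi(y)=\min(y^{\alpha-\eta},y^{\alpha+\eta}),\qquad M=\sup_{n\ge0}\|\Pi_n\|,\qquad U=\sum_{n\ge0}\mathbb P(\Pi_n\in\cdot),$$
$$u(s)=e^{\alpha s}\int\psi(e^{-s}\|g\|)\,U(dg)=\sum_{n\ge0}\mathbb E\Big[\|\Pi_n\|^\alpha e^{-\eta|s-\log\|\Pi_n\||}\Big].$$
The function $\log u$ is $\eta$-Lipschitz. For a vector $x$ we write $\psi(x)=\psi(|x|)$.

Let $Qf(x)=\mathbb Ef(Ax)$, and call $f$ *harmonic* if $Qf=f$. Let $\mathcal C_\delta$ be the space of functions with $h(0)=0$ and
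$$|h(x)-h(y)|\le C|x-y|^\delta(|x|+|y|)^{\alpha-\delta},$$
normed by the best constant $C$. It contains $|\cdot|^\alpha$, its bounded sets are precompact for locally uniform convergence, and $Q^n$ has norm at most $a_n$ on it. A bounded Lipschitz function $f$ that vanishes near $0$ satisfies
$$|f(x)-f(y)|\le C|x-y|^\delta\,\mathbf 1\{|x|+|y|>c\}.\tag{2.1}$$

**Lemma 2.1.** If the support of a measure $\mu$ spans $E$, there is $c>0$ such that $\mu(|gx|>c\|g\|)\ge c$ for all nonzero linear maps $g:E\to\mathbb R^d$.

*Proof.* Otherwise there are maps $g_n\to g$ of norm one with $\mu(|g_nx|>1/n)\to0$. Fatou's lemma gives $\mu(gx\ne0)=0$, which is impossible. ∎

**Lemma 2.2.** Let $A$ be block triangular with diagonal blocks $A'$ and $A''$. Then $k(s)=\max(k'(s),k''(s))$ whenever $\mathbb E\|A\|^s<\infty$. If $A$ is admissible and one block is subcritical, then $G$ is at most a constant times the function $G$ of the other block.

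*Proof.* The off-diagonal block of $\Pi_n$ has norm at most
$$\sum_{j=1}^n\|A'_1\cdots A'_{j-1}\|\,\|A_j\|\,\|A''_{j+1}\cdots A''_n\|.\tag{2.2}$$
So $b_n=(\mathbb E\|\Pi_n\|^s)^{\min(1,1/s)}$ satisfies
$$b_n\le b_n'+b_n''+C\sum_{j=1}^nb'_{j-1}b''_{n-j}.\tag{2.3}$$
The first claim follows, and Young's convolution inequality gives the second. ∎

**Lemma 2.3.** For admissible $A$ and all $t>0$,
$$U(\|g\|>t)\le C\,\mathbb E[(M/t)^\beta;M>t]\le C't^{-\beta},\tag{2.4}$$
and $u(s)\asymp e^{\alpha s}\mathbb E\psi(e^{-s}M)$. Under (H1) and (H2) we also have
$$\mathbb P(|X|>ct)\ge c\,\mathbb P(M>t),\tag{2.5}$$
$$u_X(s):=e^{\alpha s}\mathbb E\psi(e^{-s}X)\asymp u(s).\tag{2.6}$$

*Proof.* Since $\sum_n\mathbb E\|\Pi_n\|^\beta<\infty$, we have $U(\|g\|>t)\le Ct^{-\beta}$ and $\mathbb EM^\beta<\infty$. Apply the first bound after the first time $\tau$ at which $\|\Pi_n\|>t$. This gives (2.4). Integrating (2.4) against $d\psi$ gives $u(s)\le Ce^{\alpha s}\mathbb E\psi(e^{-s}M)$, because $\int_0^y(y/x)^\beta d\psi(x)\le C\psi(y)$. The reverse inequality is trivial.

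Apply Lemma 2.1 to the difference of two independent copies of $X$. It gives $\mathbb P(|gX+b|>c\|g\|)\ge c$, uniformly in $g\ne0$ and $b$. Conditioning at time $\tau$ proves (2.5), and hence $u_X\ge cu$.

For the upper bound, let $X^{(n)}=\sum_{j>n}A_{n+1}\cdots A_{j-1}B_j$. Since $\Pi_nX^{(n)}\to0$,
$$\psi(X/t)=\sum_{n\ge0}\Big[\psi\big(\Pi_n(A_{n+1}X^{(n+1)}+B_{n+1})/t\big)-\psi\big(\Pi_nA_{n+1}X^{(n+1)}/t\big)\Big].$$
For both choices of sign, $|\psi(x)-\psi(y)|\le C|x-y|^\delta(|x|+|y|)^{\alpha\pm\eta-\delta}$. Since $\eta<\delta$, for $X$ independent of $(A,B)$ we have
$$\mathbb E\big[|B|^\delta(|AX|+|B|)^{\alpha\pm\eta-\delta}\big]<\infty.\tag{2.7}$$
So, given $\Pi_n$, the $n$th term has expected modulus at most $C\psi(\|\Pi_n\|/t)$. ∎

**Lemma 2.4.** (i) An irreducible critical map satisfies $a_n\asymp1$, $U(\|g\|>t)\le Ct^{-\alpha}$ for $t>0$, and $\mathbb P(M>t)\ge ct^{-\alpha}$ for $t\ge1$.

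(ii) If two blocks $i\ne j$ are not twins, then $\mathbb E(\|\Pi^{(i)}_n\|\,\|\Pi_n^{(j)}\|)^{\alpha/2}$ decays geometrically.

Part (ii) is analogous to a criterion of Morris [16] for equality of matrix equilibrium states.

*Proof.* (i) We use row vectors. Submultiplicativity gives $a_n\ge1$. The functions
$$x\mapsto\frac{\sum_nz^n\,\mathbb E|x\Pi_n|^\alpha}{\sum_nz^na_n},\qquad 0<z<1,$$
are bounded in $\mathcal C_\delta$, and their sums over a basis are bounded below. A limit $e$ as $z\uparrow1$ is therefore nonzero and homogeneous, and it satisfies $\mathbb Ee(xA)=e(x)$. Its zero set is an invariant subspace, so $e\asymp|\cdot|^\alpha$. Thus $a_n\asymp1$.

Doob's inequality for the martingales $e(x\Pi_n)$ gives $\mathbb P(M>t)\le Ct^{-\alpha}$. The bound on $U$ follows from (2.4).

Let $|x|=1\le t$, and let $\tau$ be the first $n$ with $|x\Pi_n|>t$. Since $\Pi_n\to0$, optional stopping gives $e(x)=\mathbb E[e(x\Pi_\tau);\tau<\infty]$. Also
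$$\mathbb E[|x\Pi_\tau|^{\alpha+\varepsilon};\tau<\infty]\le\mathbb E\|A\|^{\alpha+\varepsilon}\int\min(\|g\|,t)^{\alpha+\varepsilon}\,U(dg)\le Ct^\varepsilon.$$
Hölder's inequality now gives $\mathbb P(\tau<\infty)\ge ct^{-\alpha}$.

(ii) If one block is subcritical, use Cauchy–Schwarz. Otherwise let $e_i,e_j$ be the functions from (i). On the compact set $\{e_i(x)=e_j(y)=1\}$ consider
$$p_n(x,y)=\mathbb E\sqrt{e_i(x\Pi^{(i)}_n)\,e_j(y\Pi_n^{(j)})}.$$
These functions are continuous, at most $1$, and nonincreasing in $n$. If $\max p_n<1$ for some $n$, iteration gives geometric decay.

Otherwise some $(x,y)$ has $p_n(x,y)=1$ for all $n$. Equality in Cauchy–Schwarz gives $e_i(x\gamma)=e_j(y\gamma)$ for all $\gamma\in\Gamma$. So $x\gamma_0\gamma^n$ and $y\gamma_0\gamma^n$ grow at the same rate for all $\gamma_0,\gamma\in\Gamma$. Since $x\Gamma$ and $y\Gamma$ span their blocks, $\rho_i=\rho_j$. ∎

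By Lemma 2.4(i) and induction in (2.3), every critical admissible map satisfies
$$\mathbb P(M>t)\ge ct^{-\alpha}\ \ (t\ge1),\qquad u(s)\ge c\ \ (s\ge0),\qquad a_n\le Cn^{(r-1)\max(1,\alpha)}\ \ (n\ge1).\tag{2.8}$$

## 3. The size of the tail

For a block triangular matrix $g$, let $[g]$ be the largest norm of its diagonal blocks.

**Lemma 3.1.** There is $N=N(d)$ such that, for matrices with a common block triangular form,
$$\|g_1\cdots g_N\|\le C\sum\|g_{l_1}\cdots g_{l_j}\|\prod_{l\notin\{l_1,\dots,l_j\}}[g_l].$$
The sum runs over sequences of $j<N$ distinct indices, including the empty sequence.

*Proof.* The Nagata–Higman theorem [11] says that a nonunital associative real algebra satisfying $x^d=0$ also satisfies $x_1\cdots x_N=0$, with $N=2^d-1$. Apply it to the free algebra modulo $d$th powers, and take multilinear parts. It follows that $x_1\cdots x_N$ is a linear combination of expressions
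$$v\Big(\sum_{\pi\in S_d}w_{\pi(1)}\cdots w_{\pi(d)}\Big)v',$$
where the words $v,w_1,\dots,w_d,v'$ together use each letter exactly once and the $w_l$ are nonempty.

Substitute $d\times d$ matrices. By the polarized Cayley–Hamilton identity [17], the bracket is a linear combination of terms that use each $w_l$ once. Each term is a word multiplied by one or more traces of nonempty words. Finally, $|\operatorname{tr}(g_{l_1}\cdots g_{l_p})|\le d\,[g_{l_1}]\cdots[g_{l_p}]$. ∎

**Proposition 3.2.** Let $A$ be admissible and critical, and put $\Lambda(s)=\int_0^su(y)\,dy$. For $s\ge1$,
$$u(s)\le C\Lambda(s)/s,\qquad \Lambda(2s)\le C\Lambda(s),\qquad \Lambda(s)\asymp G(s).$$

*Proof.* Let $u_n(s)$ be the $n$th term of $u(s)$. Then
$$u_n(s)\le e^{\eta s}\mathbb E\|\Pi_n\|^{\alpha-\eta}\le Ce^{\eta s-cn},\qquad u_n(s)\le e^{-\eta s}\mathbb E\|\Pi_n\|^{\alpha+\eta}\le e^{-\eta s+Cn}.$$
Hence there is $b>1$ such that
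$$\sum_{n\notin[s/b,bs]}(1+n)^Nu_n(s)\le Ce^{-cs}\quad(s\ge0),\qquad\sum_n(1+n)^Nu_n(s)\le Ce^{\eta s}\quad(s\le0).\tag{3.1}$$

Define $u^{(j)}$ like $u$, with the convolution power $U^{*j}$ in place of $U$. Thus $u^{(0)}(s)=e^{-\eta|s|}$, and $u^{(j)}=\sum_n\binom{n+j-1}{j-1}u_n$ for $j\ge1$. By (3.1) and (2.8), for $1\le j\le N$,
$$u^{(j)}(s)\asymp(1+s)^{j-1}u(s)\quad(s\ge0),\qquad u^{(j)}(s)\le Ce^{\eta s}\quad(s\le0).$$

Define a measure on $\mathbb R$ by $\mu(I)=\int[g]^\alpha\mathbf 1\{\log[g]\in I\}\,U(dg)$. Apply Lemma 2.4(i) to the critical blocks, Markov's inequality to the others, and (2.4) to all of them. This gives $\mu[v,v+1]\le C\min(1,e^{2\eta v})$. By induction,
$$\mu^{*l}[v,v+1]\le C(1+|v|)^{l-1}\min(1,e^{2\eta v}).$$

Apply $e^{\alpha s}\psi(e^{-s}\cdot)$ to Lemma 3.1 and integrate against $U^{\otimes N}$. A product of $j$ distinct factors has distribution $U^{*j}$, whatever their order. Hence
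$$u^{(N)}(s)\le C\sum_{j=0}^{N-1}\int u^{(j)}(y)\,(1+|s-y|)^{N-j-1}\min(1,e^{2\eta(s-y)})\,dy.$$
Let $s\ge1$. The term $j=0$ and the range $y<0$ contribute $O(s^{N-1})$. For $j\ge1$, the range $0\le y\le s$ contributes $O(s^{N-2}\Lambda(s))$. The range $y>s$ contributes $O(s^{N-2}u(s))$, since $u(y)\le e^{\eta(y-s)}u(s)$ there. Both $s$ and $u(s)$ are $O(\Lambda(s))$, so
$$s^{N-1}u(s)\le Cs^{N-2}\Lambda(s).$$
This is the first claim. Integrating $\Lambda'/\Lambda\le C/s$ gives the second.

Finally, $\int_{\mathbb R}u_n=2a_n/\eta$. With (3.1) this gives $\Lambda(s)\le CG(bs)+C$ and $G(s)\le C\Lambda(bs)+C$. The third claim now follows from the second. ∎

**Theorem 2(a) follows** from (2.5), (2.6), (2.8) and Proposition 3.2. We also obtain, for every admissible map,
$$A\text{ is tame}\iff\sup_{t>0}t^\alpha U(\|g\|>t)<\infty\iff\sup_{t>0}t^\alpha\mathbb P(M>t)<\infty.\tag{3.2}$$
Indeed, each condition is equivalent to boundedness of $u$.

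## 4. Harmonic functions and invariant measures

For a tame admissible map, the functions $(1-z)\sum_nz^nQ^n|\cdot|^\alpha$ are bounded in $\mathcal C_\delta$. Let $H$ be a limit along a sequence $z\uparrow1$. It is nonnegative, homogeneous and harmonic. Its zero set is an invariant subspace. That subspace is subcritical, because on it $a_n<1$ for some $n$.

**Proposition 4.1.** If $A$ is admissible and tame and satisfies (H3), then every harmonic $h\in\mathcal C_\delta$ is homogeneous.

*Proof.* **Step 1: a martingale.** Apply Hölder's inequality to $h=(1-z)\sum_nz^nQ^nh$ and pass to the limit:
$$|h(x)-h(y)|\le CH(x-y)^{\delta/\alpha}(H(x)+H(y))^{1-\delta/\alpha}.$$
The same holds with $H$ in place of $h$. We may therefore factor out $\{H=0\}$ and assume $H\asymp|\cdot|^\alpha$. Then $\varphi=h/H$ is bounded, and
$$|\varphi(x)-\varphi(y)|\le C_0(|x-y|/|x|)^\delta\qquad(x,y\ne0).$$

Let $(x_n)$ be the Markov chain with kernel $f\mapsto Q(Hf)/H$, started at $x\neq0$. For each $s$, the sequence $\varphi(e^sx_n)$ is a bounded martingale. By equicontinuity, almost surely it converges for all $s$ to a uniformly continuous function $\theta(s)$. Since $\varphi(e^sx)=\mathbb E\theta(s)$, it suffices to show that $\theta$ is almost surely constant.

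For each $j$, orthogonality of martingale increments gives $\sum_n\mathbb E(\varphi(e^sx_{n+j})-\varphi(e^sx_n))^2<\infty$. So almost surely the conditional expectations of these squares given $x_n$ tend to $0$, for all $j$ and all rational $s$. Fix such a trajectory.

Along a subsequence, $x_n/|x_n|\to y$ and $\varphi(|x_n|\,\cdot)\to\varphi_\infty$ locally uniformly away from $0$. Fatou's lemma and continuity give $\varphi_\infty(e^s\gamma y)=\theta(s)$ whenever $\gamma\in\Gamma$ and $\gamma y\ne0$. Consequently
$$|\theta(s)-\theta(s')|\le C_0\Big(\frac{|e^s\gamma y-e^{s'}\gamma'y|}{|e^s\gamma y|}\Big)^{\delta}\tag{4.1}$$
for all $s,s'$ and all $\gamma,\gamma'\in\Gamma$ with $\gamma y,\gamma'y\ne0$.

**Step 2: a critical block.** Let $\mathcal Y$ be the set of all $y\neq0$ that satisfy (4.1). Then $\mathcal Y\cup\{0\}$ is closed, and invariant under $\Gamma$ and under dilations. Choose $y\in\mathcal Y$ for which $E'=\operatorname{span}\Gamma y$ has minimal dimension. Let $E''$ be a maximal proper invariant subspace of $E'$. By minimality $\mathcal Y\cap E''=\emptyset$, so by compactness
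$$\operatorname{dist}(z,E'')\ge c|z|\qquad(z\in\mathcal Y\cap E').\tag{4.2}$$
It follows that $\mathbb E\operatorname{dist}(\Pi_ny,E'')^\alpha\ge cH(y)$ for all $n$. Thus $E'/E''$ is a critical block, say block $i$. Since $\Gamma y$ spans $E'$, (4.2) also shows that each $\gamma\in\Gamma$ has spectral radius $\rho_i(\gamma)$ on $E'$.

**Step 3: almost periods.** Let $\gamma\in\Gamma$ have $\rho=\rho_i(\gamma)>0$. Choose $z\in\Gamma y$ with $|\gamma^nz|^{1/n}\to\rho$. A limit point $y'$ of $\gamma^nz/|\gamma^nz|$ lies in $\mathcal Y$. By the Jordan form, $y'$ is a sum of complex eigenvectors of $\gamma$ with eigenvalues $\rho\zeta_l$, where $|\zeta_l|=1$. Apply (4.1) to $y'$ with the matrices $I$ and $\gamma^n$:
$$\sup_s|\theta(s)-\theta(s-n\log\rho)|\le C\max_l|\zeta_l^n-1|^\delta\qquad(n\ge0).\tag{4.3}$$
By (H3) we can choose $\gamma$ with $\rho\ne1$. The integers $n$ for which the right side of (4.3) is below a given positive number have bounded gaps. So $\theta$ is Bohr almost periodic.

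Suppose $\theta$ has a nonzero Fourier coefficient at some $\tau\ne0$, and take the $\gamma$ that (H3) provides for this $\tau$. By (4.3), $\rho^{\mathrm i\tau n}\to1$ along any sequence of $n$ along which all $\zeta_l^n\to1$. So the map $(\zeta_l^n)_l\mapsto\rho^{\mathrm i\tau n}$ extends to a continuous character of a closed subgroup of a torus. Such characters extend to the torus, so $\rho^{\mathrm i\tau}$ is a product of integer powers of the $\zeta_l$. This contradicts (H3). Hence $\theta$ is constant. ∎

From now on assume (H1)–(H3). Let
$$W=\Big\{x:\sum_{n\le s}\mathbb E|\Pi_nx|^\alpha=O(s)\Big\}.$$
This is a subspace. It is invariant, by Lemma 2.1 applied to the law of $Ax$. So it is the largest invariant subspace on which $A$ is tame.

Call a measure $\nu$ on $\mathbb R^d\setminus\{0\}$ *invariant* if $\nu(\psi)<\infty$ and $\nu(Qf)=\nu(f)$ for all Borel $f\ge0$ with $f(0)=0$.

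Fix a Lipschitz function $0\le\chi\le1$ that equals $1$ on $\{|x|\le1\}$ and $0$ on $\{|x|\ge2\}$. Put
$$Dh=\chi\,Qh-Q(\chi h).$$
If $|h|\le|\cdot|^\alpha$, then
$$|Dh(x)|=\big|\mathbb E\,h(Ax)(\chi(x)-\chi(Ax))\big|\le C\min(|x|^{\alpha+\varepsilon},1).\tag{4.4}$$

**Lemma 4.2.** Let $\nu\neq0$ be invariant, and let $E$ be the span of its support.

(i) $E$ is invariant. If $M_E=\sup_n\|\Pi_n|_E\|$, there is $c=c(\nu)>0$ with $\nu(|x|>ct)\ge c\,\mathbb P(M_E>t)$ for all $t>0$.

(ii) Suppose $E\subset W$, and let $f$ be Lipschitz with compact support in $W\setminus\{0\}$. Then $t^\alpha|\nu(f(\cdot/t))|\le C\nu(\psi)$ for $t\ge t_0$, where $C$ and $t_0$ do not depend on $\nu$.

(iii) If $\sup_{t>0}t^\alpha\nu(|x|>t)<\infty$, then $E\subset W$ and $\nu$ is homogeneous.

(iv) A homogeneous invariant measure on $W$, possibly zero, is determined by the numbers $\nu(DF)$, where $F\in\mathcal C_\delta$ runs over the homogeneous harmonic functions on $W$.

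*Proof.* (i) Invariance gives $\int\mathbb P(Ax\notin E)\,\nu(dx)=0$, so $E$ is invariant. It also makes $\nu(\{x:|\Pi_nx|>ct\})$ a nonnegative martingale. By Lemma 2.1, for small $c$ this martingale is at least $c$ whenever $\|\Pi_n|_E\|>t$. Apply Doob's inequality.

(ii) On $W$ put $K=\sum_nQ^nf$ and $K_t=t^\alpha K(\cdot/t)$. By (2.1) and (3.2), the $K_t$ are bounded in $\mathcal C_\delta$. By (2.4), $|K|\le C|\cdot|^\beta$. So $(1-\chi)K_t$ is $\nu$-integrable, and $(I-Q)((1-\chi)K_t)$ has integral zero.

For large $t$, the function $(I-Q)K_t=t^\alpha f(\cdot/t)$ vanishes on the support of $\chi$. Then $(I-Q)(\chi K_t)=DK_t$, and therefore
$$t^\alpha\nu(f(\cdot/t))=\nu(DK_t).\tag{4.5}$$
Now use (4.4).

(iii) By (i) and (3.2), $E\subset W$. For $f$ as in (ii), put $h(g)=\int f(gx)\,\nu(dx)$ on $\operatorname{End}(E)$. By (2.1) and the tail bound, $h\in\mathcal C_\delta$. It is harmonic for the random map $g\mapsto gA|_E$, which is a direct sum of copies of the transpose of $A|_E$. Proposition 4.1 gives $h(tI)=t^\alpha h(I)$.

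(iv) Given $f$, take a locally uniform limit $F$ of $K_t$ along a sequence $t\to\infty$. It is harmonic, so it is homogeneous by Proposition 4.1. For every homogeneous invariant $\nu$ on $W$, (4.4) and (4.5) give $\nu(f)=\nu(DF)$. ∎

**Lemma 4.3.** Let $b(s)\ge cu(s)$. As $s\to\infty$, the measures $e^{\alpha s}\mathbb P(e^{-s}X\in\cdot)/b(s)$ are vaguely precompact on $\mathbb R^d\setminus\{0\}$, and every limit is invariant. Convergence extends to continuous functions that are $O(\min(|x|^{\alpha+\varepsilon},1))$.

*Proof.* By (2.6) the integrals of $\psi$ are bounded. This gives precompactness. It also gives the last claim, since those functions are $o(\psi)$ at $0$ and at $\infty$. If $f$ is Lipschitz with compact support in $\mathbb R^d\setminus\{0\}$, then $Qf$ is such a function. By (2.1) and (2.7),
$$\mathbb E(f-Qf)(e^{-s}X)=\mathbb E\big[f(e^{-s}(AX+B))-f(e^{-s}AX)\big]=O(e^{-(\alpha+\eta)s}).$$
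Since $b(s)\ge c$, every limit is invariant. ∎

## 5. Proof of Theorem 1

We prove the theorem, together with the bound $G(s)=O(s^{m+1})$, by induction on $d$. Write $\chi_t=\chi(\cdot/t)$.

Suppose that $G(s)=O(s^{m+1})$ is known. Then $u(s)=O(s^m)$ by Proposition 3.2. By Lemmas 4.3 and 4.2(iii), every limit point of $t^\alpha(\log t)^{-m}\mathbb P(X\in t\,\cdot)$ is a homogeneous invariant measure on $W$. By Lemma 4.2(iv), convergence follows once we show that each $\nu(DF)$ is the same for all limit points $\nu$.

### The tame case

Here $W=\mathbb R^d$ and $m=0$. For homogeneous harmonic $F\in\mathcal C_\delta$, stationarity gives
$$t^\alpha\,\mathbb E\,DF(X/t)=\mathbb E\big[(\chi_tF)(AX+B)-(\chi_tF)(AX)\big].$$
The functions $\chi_tF$ are bounded in $\mathcal C_\delta$. So dominated convergence gives
$$\nu(DF)=\mathbb E[F(AX+B)-F(AX)].$$
The limit therefore exists. It is nonzero by Theorem 2(a).

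### The inductive step

Suppose $A$ is not tame and has no twins. Minimal invariant subspaces are tame by Lemma 2.4, so $0\ne W\ne\mathbb R^d$. Identify $\mathbb R^d/W$ with $W^\perp$, and use bars for objects on this quotient. In particular $\bar x$ is the orthogonal projection of $x$ onto $W^\perp$.

The quotient is critical by Lemma 2.2. It satisfies (H1)–(H3) and has no twins. Let $m-1$ be its exponent, and let $\sigma\ne0$ be the measure on the unit sphere of $W^\perp$ given by $\sigma(\cdot)=\bar\nu(|x|>1,\ x/|x|\in\cdot)$.

For continuous homogeneous $f\ge0$ we have $\sigma(f)=\bar\nu(f>1)$. So invariance of $\bar\nu$ gives
$$\sigma(\bar Qf)=\sigma(f)\quad\text{for all continuous homogeneous }f.\tag{5.1}$$

**Step 1: extension of harmonic functions.** *Every homogeneous harmonic $F\in\mathcal C_\delta$ on $W$ extends to a homogeneous $\Phi\in\mathcal C_{\delta/2}$ on $\mathbb R^d$ such that*
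$$Q\Phi(x)-\Phi(x)=\Delta(\bar x)\tag{5.2}$$
*for some continuous homogeneous function $\Delta$ on the quotient.*

The map $\bar A\otimes A|_W$ is block triangular, with diagonal blocks $A^{(i)}\otimes A^{(j)}$ for indices $i\ne j$. By Lemmas 2.2 and 2.4(ii),
$$\mathbb E\min(\|\bar\Pi_n\|,\|\Pi_n|_W\|)^\alpha\le\mathbb E\big(\|\bar\Pi_n\|\,\|\Pi_n|_W\|\big)^{\alpha/2}\le Ce^{-cn}.\tag{5.3}$$

Put $\tilde F(x)=F(x-\bar x)$ and $f=Q\tilde F-\tilde F$. Then $f\in\mathcal C_\delta$ and $f$ vanishes on $W$, so $|f(y)|\le C|\bar y|^\delta|y|^{\alpha-\delta}$.

Let $|x|\le1$. The points $\Pi_nx$ and $\Pi_n\bar x$ both project to $\bar\Pi_n\bar x$, and their distance is at most $\|\Pi_n|_W\|$. Therefore
$$|f(\Pi_nx)-f(\Pi_n\bar x)|\le C\min(\|\bar\Pi_n\|,\|\Pi_n|_W\|)^\delta\,\|\Pi_n\|^{\alpha-\delta}.$$
Define $Jh(x)=h(x)-h(\bar x)$. Hölder's inequality, (5.3) and (2.8) give $|JQ^nf|\le Ce^{-cn}|\cdot|^\alpha$. The $\mathcal C_\delta$-norm of $JQ^nf$ is at most $2a_n$, which grows polynomially. Taking the geometric mean of the two bounds shows that $\sum_{n\ge0}JQ^nf$ converges in $\mathcal C_{\delta/2}$.

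Set $\Phi=\tilde F+\sum_{n\ge0}JQ^nf$. It equals $F$ on $W$. The operator $Q$ preserves functions of $\bar x$, and $J$ annihilates them. So $JQJ=JQ$ and $J^2=J$, and
$$J(Q-I)\Phi=Jf+\sum_{n\ge0}\big(JQ^{n+1}f-JQ^nf\big)=0.$$
This is (5.2).

**Step 2: the bound on $G$.** Let $V_0\subset W$ be the largest subcritical invariant subspace, and call the system *reduced* if $V_0=0$. By Lemma 2.2, the system on $\mathbb R^d/V_0$ is reduced, its largest tame subspace is $W/V_0$, and its function $G$ is comparable to the original one. It has the same quotient $\mathbb R^d/W$. So in this step we may assume $V_0=0$.

Then $W$ contains a critical block, which gives $m\le r-1$ by induction. Moreover the function $H$ of Section 4 is positive on $W\setminus\{0\}$. Let $\Phi_H$ and $\Delta_H$ be obtained from $H$ by Step 1. By compactness of the sphere, $|x|^\alpha\le C\Phi_H(x)+C'|\bar x|^\alpha$. Applying $Q^n$ gives
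$$\mathbb E|\Pi_nx|^\alpha\le C\Big(\Phi_H(x)+\sum_{j<n}\bar Q^j\Delta_H(\bar x)\Big)+C'\,\mathbb E|\bar\Pi_n\bar x|^\alpha.\tag{5.4}$$
Thus $a_n\le C\bar G(n)=O(n^m)$, and $G(s)=O(s^{m+1})$.

We also have
$$\sigma(\Delta_H)\ne0.\tag{5.5}$$
Otherwise, integrating (5.4) against $\sigma$ and using (5.1) would give $\sup_n\int\mathbb E|\Pi_nx|^\alpha\,\sigma(dx)<\infty$. By Lemma 2.1 the support of $\sigma$ would then lie in $W$. This is impossible, since it lies in the unit sphere of $W^\perp$.

**Step 3: convergence.** Return to the general case, and let $F,\Phi,\Delta$ be as in Step 1. By stationarity and (5.2),
$$t^\alpha\,\mathbb E\,D\Phi(X/t)=\mathbb E\big[(\chi_t\Phi)(AX+B)-(\chi_t\Phi)(AX)\big]+\mathbb E[\chi_t(X)\Delta(\bar X)].$$
The first term is $O(1)$, because the functions $\chi_t\Phi$ are bounded in $\mathcal C_{\delta/2}$.

In the second term, replace $\chi_t(X)$ by $\mathbf 1\{|\bar X|\le t\}$. For every fixed $y\in(0,1)$, the error is at most
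$$C\,\mathbb E[|\bar X|^\alpha;\,|\bar X|\le2t,\,|X|>t]\le C(yt)^\alpha\mathbb P(|X|>t)+Ct^\alpha\mathbb P(|\bar X|>yt).$$
This is at most $Cy^\alpha(\log t)^m+C_y(\log t)^{m-1}$. So the error is $o((\log t)^m)$.

The induction hypothesis and integration by parts give
$$\mathbb E[\Delta(\bar X);|\bar X|\le t]=\Big(\frac\alpha m\,\sigma(\Delta)+o(1)\Big)(\log t)^m.$$
Since $D\Phi=DF$ on $W$, every limit point satisfies
$$\nu(DF)=\frac\alpha m\,\sigma(\Delta).$$
Hence the limit exists.

For a reduced system the limit is nonzero by (5.5). In general, $|X|$ dominates the norm of its image in $\mathbb R^d/V_0$, and that system has the same $m$. So the limit is always nonzero. ∎

## 6. Proof of Theorem 2(b) and (c)

Put
$$\omega_s(v)=\log\frac{u_X(s+v)}{u_X(s)},\qquad\nu_s=\frac{e^{\alpha s}\,\mathbb P(e^{-s}X\in\cdot)}{u_X(s)}.$$
Each $\omega_s$ is $\eta$-Lipschitz, and $\nu_s(\psi)=1$. The pairs $(\omega_s,\nu_s)$ form an orbit of the continuous flow
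$$T_v(\omega,\nu)=\big(\omega(v+\cdot)-\omega(v),\ e^{\alpha v-\omega(v)}\nu(e^v\,\cdot)\big).$$
The closure of this orbit, for locally uniform and vague convergence, is compact and metrizable.

Let $(\omega,\nu)$ be a limit point as $s\to\infty$. By Lemma 4.3, $\nu$ is invariant. Along a subsequence, the probability measures $\psi\nu_s$ lose some mass $c_-\ge0$ at the origin and some mass $c_+\ge0$ at infinity. Then
$$e^{\omega(v)}=e^{\alpha v}\nu(\psi(e^{-v}\cdot))+c_-e^{-\eta v}+c_+e^{\eta v}.\tag{6.1}$$
In particular $e^{\alpha v}\nu(|x|>e^v)\le e^{\omega(v)}$. If $\omega(v)=o(|v|)$ as $v\to\pm\infty$, then $c_\pm=0$ and $\nu(\psi)=1$.

### Proof of (b)

**Step 1: a growth bound.** There is $p$ such that
$$u(s+v)\le C(1+v)^pu(s)\qquad(s,v\ge0).\tag{6.2}$$
By (2.8), (3.1) and Proposition 3.2, we have $u(y)\le C(1+v)^p$ for all $y\le v$. Let $\tau$ be the first $n$ with $\|\Pi_n\|>e^s$. On $\{\tau<\infty\}$ we have $M\le\|\Pi_\tau\|M'$, where $M'$ is an independent copy of $M$. By Lemma 2.3, this event contributes to $e^{\alpha(s+v)}\mathbb E\psi(e^{-s-v}M)$ at most
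$$C(1+v)^p\,\mathbb E[\|\Pi_\tau\|^\alpha;\tau<\infty]\le C(1+v)^pe^{-\eta s}\int_{\|g\|\le e^s}\|g\|^{\alpha+\eta}\,U(dg)\le C(1+v)^pu(s).$$
The event $\{\tau=\infty\}$ contributes at most $Cu(s)$. This proves (6.2).

**Step 2: averaging over scales.** Let $\mathbf P$ be a weak limit, as $S\to\infty$, of the law of $(\omega_s,\nu_s)$ with $s$ uniform on $[0,S]$. It is flow-invariant and is carried by limit points. We claim that, $\mathbf P$-almost surely, $\nu$ is homogeneous and $\nu(\psi)=1$.

Since $\log u_X(s)=O(\log s)$, the variable $\omega(1)$ has mean zero. By the ergodic theorem, $\omega(v)/v$ has a common limit at $\pm\infty$, and this limit has mean zero. By (6.2) it is nonpositive, so it vanishes. Thus $\omega(v)=o(|v|)$ and $\nu(\psi)=1$ almost surely.

Pass to an ergodic component. The span $E$ of the support of $\nu$ is flow-invariant, so it is now deterministic.

The map $A|_E$ is critical. Otherwise invariance would give, for each $t>0$ and as $n\to\infty$,
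$$\nu(|x|>t)=\int\mathbb P(|\Pi_nx|>t)\,\nu(dx)\le o(1)\int\min(|x|^{\alpha-\eta/2},|x|^{\alpha+\eta/2})\,\nu(dx).$$
The last integral is finite because $\omega(v)=o(|v|)$. This would force $\nu=0$.

Put $q(v)=e^{\alpha v}\mathbb P(M_E>e^v)$. By Lemma 4.2(i) and (2.8),
$$e^{\omega(v)}\ge c(\nu)\,q(v)\ge c'(\nu)>0\qquad(v\ge0).\tag{6.3}$$
So $b(v)=\inf_{v'\ge v}\omega(v')$ is finite. It is nondecreasing, has stationary increments, and is $o(v)$ as $v\to\infty$. By the ergodic theorem it is constant. Therefore $\omega(v)=Z_v-Z_0$, where $Z_v=\omega(v)-b(v)$ is a finite stationary process.

If $q$ were unbounded, (6.3) would give $Z_v\to\infty$ almost surely along a deterministic sequence. This contradicts stationarity. So $q$ is bounded, and $E\subset W$ by (3.2).

Take $f\ge0$ as in Lemma 4.2(ii), with $f\ge1$ on $\{x\in W:1\le|x|\le2\}$. Apply that lemma to the measure in $T_v(\omega,\nu)$. It gives
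$$t^\alpha\nu(f(\cdot/t))\le Ce^{\omega(v)}\qquad(t\ge t_0e^v).$$
By recurrence of $Z$, the function $\omega$ is bounded along some sequence $v\to-\infty$. Hence $\sup_{t>0}t^\alpha\nu(|x|>t)<\infty$. By Lemma 4.2(iii), $\nu$ is homogeneous, which proves the claim.

**Step 3: conclusion.** Let $\mathcal K$ be the compact set of homogeneous measures with $\nu(\psi)=1$. By Step 2,
$$\frac1S\int_0^S\operatorname{dist}(\nu_s,\mathcal K)\,ds\to0.$$
So $\operatorname{dist}(\nu_s,\mathcal K)\to0$ outside a set of $s$ of density zero. Put $t=e^s$ and normalize by $\nu_s(|x|>1)$. ∎

### Proof of (c)

For a coordinate $j$, let $R(j)$ be the set of coordinates reachable from $j$, including $j$, along arrows $i\to l$ with $\mathbb P(A_{il}>0)>0$. Let $I$ be the set of $j$ for which the submatrix on $R(j)$ is critical. If $j\notin I$, then $R(j)\subset I^c$. So $A$ is block triangular, with a block $A'$ on $I$ and a subcritical block $A''$ on $I^c$. Let $M'$ and $u'$ refer to $A'$.

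Let $j\in I$, and let $\mathbf e_j$ be the $j$th basis row vector. For each $l\in R(j)$, with positive probability $\mathbf e_j\Pi_n\ge c\,\mathbf e_l$ for some $n$. Positivity and (2.8) therefore give
$$\mathbb P\big(\sup_n|\mathbf e_j\Pi_n|>y\big)\ge cy^{-\alpha}\qquad(y\ge1).$$
At the first time when $\|\Pi'_n\|>t$, some entry of $\Pi_n$ in a column $j\in I$ exceeds $t/d$. By positivity again,
$$\mathbb P(M>yt)\ge cy^{-\alpha}\,\mathbb P(M'>t)\qquad(t>0,\ y\ge1).$$
By Lemma 2.3, $u(s+v)\ge cu'(s)$ for $v\ge0$.

We also have $u\le Cu'$. To see this, apply the inequalities
$$\psi\Big(\sum_{l\ge0}y_l\Big)\le C\sum_{l\ge0}(1+l)^{2(\alpha+\eta)}\psi(y_l),\qquad\psi(xy)\le\psi(x)\max(y^{\alpha-\eta},y^{\alpha+\eta})$$
to (2.2), with $l=n-j$. Then sum over $n$, using the geometric decay of $\mathbb E\|\Pi''_l\|^{\alpha\pm\eta}$.

Thus $u(s+v)\ge cu(s)$ for $v\ge0$. Proposition 3.2 now gives $u(s)\asymp\Lambda(s)/s\asymp G(s)/s$. Since $\Lambda(2s)\le C\Lambda(s)$, every limit point $(\omega,\nu)$ has $\omega$ bounded on $\mathbb R$. By (6.1) and Lemma 4.2(iii), $\nu\in\mathcal K$. So no exceptional set is needed, and $t^\alpha\mathbb P(|X|>t)\asymp u(\log t)$. ∎

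### The conjecture of Matsui and Świątkowski

In [14], $A$ is triangular and nonnegative, $B\ge0$, and no $B_j$ vanishes almost surely. Each $\log A_{jj}$ is non-arithmetic, and $\mathbb EA_{jj}^{\alpha_j}=1$. The conjecture [14, §1.2] is that $\mathbb P(X_i>t)$ is regularly varying with index $-\alpha$, where $\alpha=\min_{j\in R(i)}\alpha_j$, even when the $\alpha_j$ coincide.

Restrict the recursion to $R(i)$, and assume that its coefficients have $\alpha+\varepsilon$ moments. Then (H1) and (H3) hold. The proof of Theorem 2 uses (H2) only to obtain (2.5), which here follows directly from positivity. Positivity also gives $\mathbb P(X_i>t)\ge c\,\mathbb P(|X|>Ct)$. So every limit measure in Theorem 2(c) charges $\{x_i>1\}$. Since these measures are homogeneous, $\mathbb P(X_i>yt)/\mathbb P(X_i>t)\to y^{-\alpha}$, as conjectured.

## 7. GARCH models and the extremogram

**Lemma 7.1.** Assume (H1), and let $S=\operatorname{supp}A$. For each critical block $i$, the function $\rho_i$ is nonconstant on the set $S^n$ of $n$-fold products, for some $n$. If $S$ is connected and semialgebraic, then (H3) holds.

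*Proof.* Suppose $\rho_i$ is constant on every $S^n$. Its value there is $c^n$, where $c$ is its value on $S$. The algebra spanned by the $i$th blocks of $\Gamma$ acts irreducibly, so it is simple and its trace form is nondegenerate. Choose a basis $\gamma_l^{(i)}$ of this algebra with $\gamma_l\in\Gamma$. For $\gamma\in S^n$,
$$c^n\le\|\gamma^{(i)}\|\le C\max_l|\operatorname{tr}(\gamma\gamma_l)^{(i)}|\le C'c^n.$$
So $k_i(s)=c^s$. This is incompatible with $k_i(\alpha)=1$ and $k_i(\alpha/2)<1$.

If $S$ is connected and semialgebraic, then $\rho_i(S^n)$ contains an interval of positive numbers. Semialgebraic maps have semialgebraic sections, and semialgebraic functions of one variable are piecewise analytic. So on a subinterval we can choose $\gamma(y)\in S^n$ with $\rho_i(\gamma(y))=y$, whose eigenvalues $\lambda_l(y)$ are analytic and semialgebraic. We may assume that each relation $|\lambda_l(y)|=y$ holds everywhere or nowhere on this subinterval.

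Suppose (H3) fails for $\tau$. Then a single relation $y^{\mathrm i\tau}=\prod_l(\lambda_l(y)/y)^{n_l}$ holds for uncountably many $y$, and hence identically. But $y^{\mathrm i\tau}$ is not an algebraic function. ∎

**Proof of Corollary 4(a).** The vector $(X_0,\dots,X_h)$ differs from $(X_0,A_1X_0,\dots,A_h\cdots A_1X_0)$ by a vector with $\alpha+\varepsilon$ moments, which is negligible. Let $f$ be bounded and continuous and vanish near $0$. Then $x\mapsto\mathbb Ef(x,A_1x,\dots,A_h\cdots A_1x)$ is continuous and $O(\min(|x|^{\alpha+\varepsilon},1))$. Theorem 1 and Lemma 4.3 give joint regular variation and the formula. Markov's inequality gives $\rho_{CD}(h)=O(\mathbb E\|\Pi_h\|^\beta)$. ∎

**Proof of Corollary 4(b).** The vector
$$X_t=(h_{t+1},\dots,h_{t-p+2},Y_t^2,\dots,Y_{t-p+1}^2)$$
satisfies an affine recursion with constant $B$ and
$$A_t=L_0+\sum_{l=1}^qZ_{t,l}^2L_l.$$
Each $L_l$ with $l\ge1$ has rank at most one, because $Z_{t,l}^2$ multiplies only the coordinate $h_{t,l}$. Restrict the recursion to the affine hull of the support of $X$. This preserves the form of $A_t$ and the rank bound, and it gives (H2).

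*Hypothesis (H1).* The negative Lyapunov exponent gives $k(s)<1$ for small $s$. If $k(s)<1$ and $s\le\alpha+\varepsilon$, then $\mathbb E|X|^s<\infty$. So $k\ge1$ on $(\alpha,\alpha+\varepsilon]$. By convexity of $\log k$, (H1) holds with some exponent $\alpha'\le\alpha$. Theorem 2(a) gives $\mathbb E|X|^{\alpha'}=\infty$, so $\alpha'=\alpha$.

*Hypothesis (H3)* follows from Lemma 7.1.

*There are no twins.* Each $L_l$ lies in the linear span of $\operatorname{supp}A$, so it is block triangular. A block triangular matrix of rank at most one has at most one nonzero diagonal block. So distinct blocks depend on disjoint sets of noise coordinates. The noise has full support, so if two blocks were twins, their common spectral radius would be constant on each $S^n$. This contradicts Lemma 7.1.

Theorem 1 therefore applies to $X$. Up to an error with $2\alpha+2\varepsilon$ moments, $(Y_1,\dots,Y_n)$ equals $\Psi(X_0,Z_1,\dots,Z_n)$. Here $\Psi$ is continuous and homogeneous of degree $1/2$ in $X_0$. It is bounded by $|X_0|^{1/2}$ times an independent variable with $2\alpha+2\varepsilon$ moments. The argument for (a) gives convergence of
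$$t^{2\alpha}(\log t)^{-m}\,\mathbb P\big((Y_1,\dots,Y_n)\in t\,\cdot\big).$$
Every coordinate of $X$ has the law of some $h_{0,l}$ or $Y_{0,l}^2$. Hence $\mathbb P(|X|>t)\le C\,\mathbb P(|Y_0|^2>ct)$, and the limit is nonzero. ∎

## 8. Proof of Theorem 3

In both examples $B$ is standard Gaussian and independent of $A$, so (H2) holds. The matrices are triangular with lognormal diagonal entries, so (H3) holds.

### (a) A tail that is not regularly varying

Take $\alpha=1/5$ and $\varepsilon=1/40$. Let $\xi$ be normal with mean $-1$ and variance $10$, so that $\mathbb Ee^{\alpha\xi}=1$. Put $s_1=10$, $s_{l+1}=e^{s_l}$ and $b_l=s_l^3$.

Independently of $\xi$, let $(Y,Z)$ equal $(b_l,s_lb_l)$ with probability $1/s_l$, for $l\ge1$, and $(0,0)$ otherwise. Call the value $(b_l,s_lb_l)$ a jump of type $l$. With $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, let
$$A=e^\xi\begin{pmatrix}I+\xi N&(I+\xi N)(YI-ZN)\\0&I+\xi N\end{pmatrix}.$$
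Since $4(\alpha+\varepsilon)<1$, (H1) holds.

The product $\Pi_n$ has the same form, with $\xi,Y,Z$ replaced by their partial sums $S_n,Y_n,Z_n$. Hence
$$\|\Pi_n\|\asymp e^{S_n}D_n,\qquad D_n=1+|S_n|+Y_n+|S_nY_n-Z_n|.$$
Let $\hat{\mathbb E}$ denote expectation after tilting each $\xi$ by $e^{\alpha\xi}$, which changes its mean to $1$. Then
$$u(s)\asymp\sum_n\hat{\mathbb E}\big[D_n^\alpha e^{-\eta|s-S_n-\log D_n|}\big].\tag{8.1}$$
We show that $u$ has a sharp dip at $s_l+\log b_l$.

*Upper bound at the dip.* We have $D_n\le(1+|S_n-s_l|)T_n$, where $T_n=1+s_l+Y_n+|s_lY_n-Z_n|$ is independent of $S_n$. A jump of type $j$ contributes to $T_n$ at most $s_lb_{l-1}$ if $j<l$, at most $b_l$ if $j=l$, and at most $s_j^4$ if $j>l$. Since $b_{l-1}=o(s_l)$ and $y\mapsto y^{\alpha+\eta}$ is subadditive,
$$\mathbb E(1+T_n/b_l)^{\alpha+\eta}\le C(1+n/s_l).$$
By (8.1),
$$u(s_l+\log b_l)\le Cb_l^\alpha\sum_n(1+n/s_l)\,\hat{\mathbb E}e^{-\eta|S_n-s_l|/2}\le C'b_l^\alpha.$$
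The last step uses the renewal bound for $n\le2s_l$ and a Chernoff bound for $n>2s_l$.

*Lower bound nearby.* Fix $w\ge2$, and let $s_l/2\le n\le2s_l$. With probability at least $c$, the first $n$ steps contain exactly one jump of type $l$ and none of higher type. If also $|S_n-s_l-w|\le1$, then $D_n\asymp wb_l$ for large $l$, with absolute constants. By the renewal theorem, the tilted expected number of $n$ in this range with $|S_n-s_l-w|\le1$ tends to $2$. So, for large $l$,
$$u(s_l+\log b_l+w+\log w)\ge c\,w^\alpha b_l^\alpha,$$
with $c$ independent of $w$.

Thus $\limsup_su(s+w+\log w)/u(s)\ge cw^\alpha$. Suppose the tail of $|X|$ were regularly varying. Its index would be $-\alpha$ by Theorem 2(a), and Karamata's theorem would give $u_X(s+v)/u_X(s)\to1$ for every $v$. For large $w$ this contradicts (2.6). ∎

### (b) An extremogram that does not exist

Choose $q\in(1/2,1/\alpha)$, and $\varepsilon$ with $(\alpha+\varepsilon)q<1$. Let $n_1=4$ and $n_{l+1}=2^{n_l}$. For $i=1,2$, let $Y_i$ take each of the values $\pm n_l^q$ with probability $1/(2n_l)$, for all $l\equiv i\pmod2$, and the value $0$ otherwise. Let $R_1,R_2$ be lognormal with $\mathbb ER_i^\alpha=1$ and different log-variances. Take these four variables independent, and let $A$ be the direct sum of the two matrices
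$$R_i\begin{pmatrix}1&Y_i\\0&1\end{pmatrix}.$$
Then (H1) holds. For summand $i$ we have $a_n\asymp1+\mathbb E|S_n^{(i)}|^\alpha$, where $S^{(i)}$ is the random walk with steps $Y_i$. The subspace $W$ is spanned by the first axes of the two summands.

Let $n\le n_l$, and split $S_n^{(i)}$ according to the index of the jumps.

- Jumps of index below $l$ contribute at most $(n_ln_{l-1}^{2q})^{\alpha/2}=o(n_l^{q\alpha})$ to the $\alpha$th moment, by a variance bound.
- Jumps of index above $l$ contribute $o(1)$, and those of index $l$ contribute at most $n_l^{q\alpha}$. Here we use subadditivity of $\alpha$th moments for independent symmetric variables.

If $l\equiv i\pmod 2$ and $n\ge n_l/2$, Lévy's inequality also gives $\mathbb E|S_n^{(i)}|^\alpha\ge cn_l^{q\alpha}$.

Fix $i$, let $l\equiv i\pmod 2$, and apply Proposition 3.2 to each summand. On $[1,n_l]$, the function $u$ of summand $i$ is at most $Cn_l^{q\alpha}$ and has average at least $cn_l^{q\alpha}$. So it is at least $c'n_l^{q\alpha}$ on a fixed proportion of that interval. The function $u$ of the other summand is $o(n_l^{q\alpha})$ throughout.

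We can therefore choose $t\to\infty$, avoiding $\mathcal E$ and any other given set of logarithmic density zero, along which the tail measure converges to a homogeneous measure on summand $i$. By Lemmas 4.3 and 4.2(iii), that measure lies on the first axis of the summand, where $A$ acts as multiplication by $R_i$. Along this sequence,
$$\mathbb P(|X_1|>t\mid|X_0|>t)\to\mathbb E\min(1,R_i^\alpha).$$
The two values for $i=1,2$ are different. ∎
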